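\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Tr}{T_{\rm rel}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title{Sharp relaxation times and continuous time scale separation in the low temperature East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relaxation time of the East model up to a bounded factor as the density $q$ of vacancies tends to zero. On $\bbZ$ it has order
\[
2^{n_*^2/2}\Bigl(\frac{2\sqrt2\,n_*}{\pi e}\Bigr)^{n_*}n_*^{\frac{\pi^2}{8}+\frac12},\qquad n_*=\log_2(1/q).
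\]
We give a formula of the same precision for every length $L\ge q^{-\gamma}$, for any fixed $\gamma>0$. The previous bounds left a power of $q$ undetermined. We deduce that continuous time scale separation occurs at every mesoscopic scale $q^{-\gamma}$, $0<\gamma<1$, which answers a question of Chleboun, Faggionato and Martinelli, and that dynamic heterogeneity has a sharp threshold in the domain size. The proof bounds a capacity from both sides by the same nonlinear recursion, using flows in one direction and a randomized test function in the other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a kinetically constrained model a spin may be refreshed only when suitable neighbouring sites are vacant. The equilibrium measure is a product, yet the dynamics becomes glassy when the density $q$ of vacancies is small; see the monograph \cite{HT}. The East model \cite{JE} is the one dimensional example in which the left neighbour has to be vacant.

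Its relaxation time has been located with increasing precision. Put $n_*=\log_2(1/q)$. To remove a vacancy at distance $L$ from the previous one, the chain must create about $\log_2L$ further vacancies \cite{SE,CDG}. Aldous and Diaconis \cite{AD} proved that $\log_2\Tr(\bbZ)$ has order $n_*^2$, and Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} identified the constant $1/2$. Chleboun, Faggionato and Martinelli \cite[Theorem 2]{CFM} then proved that on $L=O(1/q)$ sites
\begin{equation}\label{old}
\Tr(L)=\frac{n!}{q^n2^{\binom n2}}\,q^{O(1)},\qquad n=\lceil\log_2L\rceil .
\end{equation}
With a lemma of Blondel \cite{Bl} this gives $\log_2\Tr(\bbZ)=n_*^2/2+n_*\log_2n_*+O(n_*)$, see \cite{CFM3}. To our knowledge these are the most precise bounds available. The recent approximation schemes of \cite{ZJ} do not reproduce the low temperature asymptotics.

The factor $q^{O(1)}$ matters for the coarsening dynamics, since it is as large as the effect of multiplying $L$ by a constant. For $L$ of order $q^{-\gamma}$, $0<\gamma<1$, it was shown in \cite[Theorem 3]{CFM} that $\Tr(\lambda L)/\Tr(L)$ exceeds a positive power of $1/q$ if $\lambda$ is large, or if $\lambda=2$ and $\gamma<1/2$. Whether this holds for all $\lambda>1$ is the problem of \emph{continuous time scale separation}, left open in \cite{CFM,CFM2}. Sollich and Evans \cite{SE} had proposed such a separation at $\gamma=1$, where it fails \cite[Theorem 4]{CFM}.

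Here we compute the relaxation time up to constants at mesoscopic lengths, at the equilibrium length and on $\bbZ$ (Theorems \ref{finite} and \ref{infinite}). We prove continuous time scale separation for all $\gamma\in(0,1)$ and find its exponent (Theorem \ref{sep}). Finally we obtain a sharp form of dynamic heterogeneity (Theorem \ref{het}). We do not identify the remaining bounded factor, and we do not treat lengths $L=q^{-o(1)}$.

Two constructions of \cite{CFM} are our starting point: the three-stage flow of its Appendix A.2, and the nested intervals that describe a bottleneck in its Section 5.2. We show that the flows can be chosen almost orthogonal, and we replace the bottleneck by a randomized test function whose energy matches that of the flow. We then solve the resulting recursion up to constants.

\subsection{Model and notation}
Let $p=1-q$. Each site of $\{1,\dots,L\}$ is vacant or occupied, and the origin carries a frozen vacancy. At rate one, each site whose left neighbour is vacant is reset, to vacant with probability $q$ and to occupied with probability $p$. The same rule defines the process on $\bbZ$. We write $\mu$ for the reversible product measure; $\pi$ always denotes the number $3.14\ldots$. For a set $I$ of sites let
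\[
\cD_I(f)=\sum_{x\in I}\mu\bigl(\mathbf 1_{\{x-1\text{ vacant}\}}\var_x(f)\bigr),
\]
where $\var_x$ is the variance over the spin at $x$. The Dirichlet form is $\cD=\cD_{[1,L]}$, and $\Tr(L)=\sup_f\var(f)/\cD(f)$. We write $T_{\rm mix}(L)$ for the total variation mixing time. Starting with $L$ as the only vacancy in $[1,L]$, the mean time until $L$ is occupied is $T_{\rm hit}(L)$.

Throughout, $q$ is sufficiently small. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on fixed parameters such as $\gamma$ and $d$, but not on $q$ or $L$. Here $f\asymp g$ means $cg\le f\le Cg$. Lengths are rounded down when necessary.

\subsection{Some background}
We use the following known facts.

\begin{proposition}\label{known}
\begin{enumerate}[(i)]
\item $\Tr(L)$ is non-decreasing, and $\Tr(L)\asymp T_{\rm mix}(L)\asymp T_{\rm hit}(L)$ for $L\le1/q$ \cite[Lemma 3.1, Theorem 1]{CFM}.
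\item $\Tr(\bbZ)=\lim_{L\to\infty}\Tr(L)$ \cite{CMRT}, \cite[Lemma 3.2]{CFM3}.
\item For integers $0\le a<a'<L$ and every $f$ \cite[Section 4]{CMRT},
\[
\var(f)\le\frac{\Tr(a')\,\cD_{[1,a']}(f)+\Tr(L-a)\,\cD_{(a,L]}(f)}{1-p^{(a'-a)/2}} .
\]
\end{enumerate}
\end{proposition}

\section{Main results}

\subsection{Bounds on the characteristic times}
Set $\chi=\frac{\pi^2}8-\frac12$. For an integer $m$ with $2^m>L$ define
\begin{equation}\label{Tm}
\cT_m(L)=\frac{m!}{q^m2^{\binom m2}}\left(\frac{2/\pi}{1-L/2^m}\right)^{m-\log_2m}m^{\chi-\frac12\log_2m}.
\end{equation}

\begin{theoremA}[Relaxation time up to scale $1/q$]\label{finite}
Fix $\gamma\in(0,1)$. Uniformly in $q^{-\gamma}\le L\le1/q$,
\begin{equation}\label{main}
\Tr(L)\asymp\min\bigl\{\cT_m(L):\ L<2^m\le n_*/q\bigr\}.
\end{equation}
The same holds for $T_{\rm mix}(L)$ and $T_{\rm hit}(L)$.
\end{theoremA}

\begin{theoremA}[Relaxation time from scale $1/q$ on]\label{infinite}
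Fix $d>0$. Uniformly in $L\ge d/q$,
\[
\Tr(L)\asymp\Tr(\bbZ)\asymp\cT_\infty:=2^{n_*^2/2}\Bigl(\frac{2\sqrt2\,n_*}{\pi e}\Bigr)^{n_*}n_*^{\frac{\pi^2}8+\frac12}.
\]
\end{theoremA}

\subsubsection{Some heuristics behind \eqref{main}}
To remove a vacancy at $L$, the origin first creates one at some site $x$, and this one then acts over the distance $L-x$. In electrical terms the two stages are in series, and the choices of $x$ are in parallel. This suggests that the removal rate obeys
\begin{equation}\label{rec}
r(L)\approx q\sum_xh\bigl(r(x),r(L-x)\bigr),\qquad h(a,a'):=\frac{aa'}{a+a'}.
\end{equation}
If $r$ decays like $e^{-\lambda x}$ near $L/2$, the sum is close to $r(L/2)\int dy/(2\cosh\lambda y)=r(L/2)\,\pi/(2\lambda)$. Hence one factor $\pi/2$ appears at each doubling. The curvature of $\ln r$ brings in the second moment of $1/\cosh$, which accounts for $\pi^2/8$. The index $m$ counts the iterations of \eqref{rec}. An extra iteration costs one vacancy, but leaves more freedom to place the others.

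\subsection{Time scale separation and dynamic heterogeneity}
For $\gamma\in(0,1)$ and $y\in\bbR$ let
\[
F_\gamma(y)=\min_{m\in\bbZ,\ m>y}\bigl\{(1-\gamma)m-\gamma\log_2(1-2^{y-m})\bigr\}.
\]

\begin{theoremA}[Continuous time scale separation]\label{sep}
Fix $\gamma\in(0,1)$.
\begin{enumerate}[(i)]
\item Let $q^{-\gamma}\le L\le L'\le2L\le1/q$ and $\zeta=\frac{L'-L}{L}\ln\frac1{qL}$. Then
\[
ce^{c\zeta}\le\frac{\Tr(L')}{\Tr(L)}\le Ce^{C\zeta},\qquad\frac{\Tr(2L)}{\Tr(L)}\asymp\frac1{qL}\ln\frac1{qL}.
\]
\item Let $L=d/q^\gamma$ and $L'=d'/q^\gamma$ with $d'>d>0$ fixed. Then $\Tr(L')/\Tr(L)\ge q^{-c}$. More precisely,
\[
\frac{\Tr(L')}{\Tr(L)}=(1/q)^{F_\gamma(\log_2L')-F_\gamma(\log_2L)}\;n_*^{O(1)}.
\]
\end{enumerate}
\end{theoremA}

\begin{remark}
By (i), the ratio diverges exactly when $\zeta\to\infty$. The function $F_\gamma(y)-(1-\gamma)y$ is periodic and not constant, so the exponent in (ii) can oscillate as $q\downarrow0$.
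\end{remark}

Theorem 5 of \cite{CFM} locates the size of the surviving domains up to a large constant factor. That factor can be taken arbitrarily close to one.

\begin{theoremA}[Sharp dynamic heterogeneity]\label{het}
Fix $\gamma,\delta\in(0,1)$ and $d>0$. Let $\ell=d/q^\gamma$ and $t=\Tr(\ell)$. For the process on $[1,L]$ the following holds uniformly in the initial configuration.
\begin{enumerate}[(i)]
\item If $L=o(1/q)$, then with probability $1-o(1)$ no two vacancies are within distance $(1-\delta)\ell$ at time $t$.
\item Suppose that initially $x$ is vacant and the nearest vacancy on its left is at distance at least $(1+\delta)\ell$. Then $x$ is vacant at time $t$ with probability at least $1-q^c$.
\end{enumerate}
\end{theoremA}

\section{Preliminary results on capacities}

Define a network $\cN_L$ as follows. Its vertices are the sets $\eta\subset\{1,\dots,L-1\}$, viewed as sets of vacancies, and one further point $\dagger$. Put $\bar\eta=\eta\cup\{0,L\}$. The edges are the pairs $(\eta,z)$ with $z-1,z\in\bar\eta$. Such an edge has conductance $(q/p)^{|\eta|}$ and joins $\eta$ to $\eta^z$, where $\eta^z=\eta\setminus\{z\}$ for $z<L$ and $\eta^L=\dagger$. By the Dirichlet and Thomson principles, the capacity between $\emptyset$ and $\dagger$ satisfies
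\begin{equation}\label{var}
\cC(L)=\min_f\sum_{(\eta,z)}(q/p)^{|\eta|}\bigl(f(\eta)-f(\eta^z)\bigr)^2,\qquad
\frac1{\cC(L)}=\min_\theta\sum_{(\eta,z)}(p/q)^{|\eta|}\theta(\eta,z)^2 .
\end{equation}
Here $f(\emptyset)=0$, $f(\dagger)=1$, and $\theta$ is a unit flow from $\emptyset$ to $\dagger$, with $\theta(\eta,z)$ the current from $\eta$ to $\eta^z$. The last sum is the energy $\mathcal E(\theta)$.

\begin{lemma}\label{cap}
For $L\le1/q$ we have $\Tr(L)\asymp1/\cC(L)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Appendix A]{CFM}. In the network of the East chain, merge all configurations with $L$ occupied. The result is $\cN_L$ with conductances multiplied by $qp^L$. The formula for mean hitting times in terms of the equilibrium potential gives $qp^{L-1}\le qp^L\cC(L)T_{\rm hit}(L)\le q$. Now use $p^L\asymp1$ and Proposition \ref{known}(i).
\end{proof}

We next introduce the functions to which $\cC$ will be compared. Put
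\[
N=\lceil n_*\rceil,\qquad j=\lceil\log_2N\rceil,\qquad I_k=\int_0^1h\bigl(y^k,(1-y)^k\bigr)dy,\qquad A_k=\prod_{i=0}^{k-1}2I_i .
\]
For $m\ge0$ and $k=\max(0,m-j)$ let
\[
b_m(L)=(q/2)^mA_k\,(2^m+1-L)^k\quad\text{if }L\le2^m,\qquad b_m(L)=0\quad\text{otherwise}.
\]
These are nonlinear analogues of the terms $x^k/(k!\,2^{\binom k2})$ in the work of Mahler and de Bruijn on binary partitions \cite{Ma,dB}.

\begin{lemma}\label{Ak}
For $k\ge1$ we have $A_k\asymp(\pi/2)^k\,2^{-\binom k2}\,k^{1-\pi^2/8}/k!$.
\end{lemma}

\begin{proof}
The substitution $2y=1+\tanh(s/k)$ gives
\[
I_k=\frac{2^{-k-2}}k\int_\bbR\frac{\cosh^{-k-2}(s/k)}{\cosh s}\,ds .
\]
Uniformly in $s$ we have $\cosh^{-k-2}(s/k)=1-s^2/(2k)+O((s^2+s^4)/k^2)$. Also
\begin{equation}\label{sech}
\int_\bbR\frac{ds}{\cosh s}=\pi,\qquad\int_\bbR\frac{s^2\,ds}{\cosh s}=\frac{\pi^3}4 .
\end{equation}
Thus $2I_k=2^{-k}\frac\pi{2k}\bigl(1-\frac{\pi^2}{8k}+O(k^{-2})\bigr)$. Taking the product proves the lemma.
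\end{proof}

\begin{lemma}\label{explicit}
Let $q^{-\gamma}\le L\le1/q$, $L<2^m\le n_*/q$ and $w=1-L/2^m$.
\begin{enumerate}[(i)]
\item If $w$ is bounded below by a positive constant, then $1/b_m(L)\asymp\cT_m(L)$.
\item If $m$ attains the minimum in \eqref{main}, then $w\ge c$.
\item If $m=N+j-O(1)$, then $\cT_m(L)\asymp\cT_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $m\asymp N$, so $j=\log_2m+O(1)$. With $k=m-j$, Lemma \ref{Ak} gives
\[
1/b_m(L)\asymp q^{-m}\,2^{m+\binom k2-mk}\,k!\,k^{\pi^2/8-1}\bigl(2/(\pi w)\bigr)^k .
\]
The exponent of $2$ equals $-\binom m2+j(j+1)/2$. Moreover $k!\asymp m!\,m^{-j}$ and $2^{j(j+1)/2}m^{-j}\asymp m^{\frac12-\frac12\log_2m}$. This yields \eqref{Tm}.

(ii) If $w\le1/2$, then $m+1$ is also allowed in \eqref{main}, and $\cT_{m+1}(L)/\cT_m(L)\le Cq^{-1}(2w)^{m-\log_2m}$. As $m\ge\gamma n_*$, this is less than one when $2w\le2^{-2/\gamma}$.

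(iii) Write $m=n_*+\nu+a$ with $\nu=\log_2n_*$ and $a=O(1)$. Then $L/2^m=O(1/m)$. Up to bounded errors,
\begin{align*}
\log_2m!&=n_*\nu-n_*\log_2e+\nu^2+a\nu+\nu/2,\\
mn_*-\tbinom m2&=n_*^2/2+n_*/2-\nu^2/2-a\nu+\nu/2,
\end{align*}
and the last two factors of \eqref{Tm} contribute $n_*\log_2(2/\pi)+\chi\nu-\nu^2/2$. The three expressions add up to $\log_2\cT_\infty$.
\end{proof}

\section{Proof of Theorems \ref{finite} and \ref{infinite}}

We write $W_L=[2L/5,3L/5]\cap\bbZ$.

\subsection{Upper bound on the relaxation time}
Call a unit flow from $\emptyset$ to $\dagger$ in $\cN_L$ \emph{admissible} if $\theta(\eta,z)=0$ whenever $\eta\ne\emptyset$ and $\min\eta>3L/5$. Let $1/r(L)$ be the least energy of such a flow. Then $r(1)=1$ and $r(L)\le\cC(L)$. The next proof also shows, by induction, that admissible flows exist.

\begin{lemma}\label{flow}
Let $L\ge2$. Let $W$ be either $\{\lfloor L/2\rfloor\}$ or a non-empty subset of $W_L$. Then
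\[
r(L)\ge\bigl(1+\sqrt{q|W|}\bigr)^{-2}\,q\sum_{x\in W}h\bigl(r(x),r(L-x)\bigr).
\]
\end{lemma}

\begin{proof}
For $x<L$ let $\theta_x$ be an optimal admissible flow on $\cN_x$. For $x\in W$ define three functions on the edges of $\cN_L$, equal to zero except as follows:
\begin{align*}
\theta^1_x(\eta,z)&=\theta_x(\eta,z)&&\text{for edges $(\eta,z)$ of $\cN_x$ with }z<x,\\
\theta^2_x(\eta\cup\{x\},z)&=-\theta_x(\eta,z)&&\text{for edges $(\eta,z)$ of }\cN_x,\\
\theta^3_x(\{x\}\cup(x+\eta),x+z)&=\theta_{L-x}(\eta,z)&&\text{for edges $(\eta,z)$ of }\cN_{L-x}.
\end{align*}
For $\eta\subset(0,x)$, the divergence of $\theta^1_x+\theta^2_x$ is $\mathbf 1_{\{\eta=\emptyset\}}$ at $\eta$ and $-\mathbf 1_{\{\eta=\emptyset\}}$ at $\eta\cup\{x\}$. So this is a unit flow from $\emptyset$ to $\{x\}$, while $\theta^3_x$ is a unit flow from $\{x\}$ to $\dagger$. Their sum is admissible because $x\le3L/5$. The energies of $\theta^1_x,\theta^2_x,\theta^3_x$ are at most $1/r(x)$, $1/(qr(x))$ and $1/(qr(L-x))$.

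We claim that the functions $\theta^2_x,\theta^3_x$, $x\in W$, have pairwise disjoint supports. On the support of $\theta_x^2$ we have $z\le x=\max\eta$. On that of $\theta^3_y$ we have $\min\eta=y<z$. So only $\theta^2_x$ and $\theta^3_y$ with $y<x$ could overlap, and then $W\subset W_L$. But admissibility of $\theta_x$ would force $y\le3x/5\le9L/25<2L/5$. The claim follows.

Put $h_x=h(r(x),r(L-x))$, $Z=\sum_Wh_x$ and $w_x=h_x/Z$. By convexity and by the claim, respectively,
\[
\mathcal E\Bigl(\sum_Ww_x\theta^1_x\Bigr)\le\sum_W\frac{w_x}{h_x}=\frac{|W|}Z,\qquad
\mathcal E\Bigl(\sum_Ww_x(\theta^2_x+\theta^3_x)\Bigr)\le\sum_W\frac{w_x^2}{qh_x}=\frac1{qZ}.
\]
The triangle inequality for $\sqrt{\mathcal E}$ finishes the proof.
\end{proof}

\begin{proposition}\label{upper}
For all $L\ge1$ and $m\le N+j-25$ we have $\cC(L)\ge c\,b_m(L)$.
\end{proposition}

\begin{proof}
Let $\kappa_m$ be the largest number in $[0,1]$ such that $r\ge\kappa_mb_m$. Then $\kappa_0=1$. For $m\le j$, Lemma \ref{flow} with $W=\{\lfloor L/2\rfloor\}$ gives $\kappa_m\ge(1+\sqrt q)^{-2}\kappa_{m-1}$. Hence $\kappa_j\ge1/2$.

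Now let $m=j+k$ with $k\ge1$ and $s:=N-k\ge25$. Put $\tau=\min(k,s)$. Since $N/k\le s+1$,
\begin{equation}\label{small}
q2^m/k\le4(s+1)2^{-s}\le e^{-s/2}.
\end{equation}
If $b_m(L)\le b_{m-1}(L)$, then $r(L)\ge\kappa_{m-1}b_m(L)$. Suppose instead that $b_m(L)>b_{m-1}(L)$. We first show that
\begin{equation}\label{ubig}
u:=L/2^m\ge\tau/(8k).
\end{equation}
This is clear if $u\ge1/4$. Otherwise put $H=2^m+1-L$. From $I_{k-1}\le2^{1-k}/k$ and $(1-2u)^{-1}\le e^{4u}$ we get
\[
1<\frac{b_m(L)}{b_{m-1}(L)}=qI_{k-1}H\Bigl(\frac H{2^{m-1}+1-L}\Bigr)^{k-1}\le\frac{q2^m}k\,e^{4uk}.
\]
So \eqref{ubig} follows from \eqref{small}.

In either case let $H=2^m+1-L$, $\omega=\tau/(80k)$ and
\[
W=\bigl\{x\in\bbZ:\ |x-L/2|\le(\omega H+1)/2,\ \ x\le2^{m-1},\ \ L-x\le2^{m-1}\bigr\}.
\]
By \eqref{ubig} we have $\omega H\le L/10$ and $L\ge2^j/4\ge10$, so $W\subset W_L$. Also $q|W|\le q\tau2^m/k\le se^{-s/2}$.

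For $x\in W$ put $i=2^{m-1}+1-x$, so that $2^{m-1}+1-(L-x)=H+1-i$. The intervals $[i-1,i]$ lie in $[0,H]$ and cover $\{y:|y-H/2|\le\omega H/2\}$. As $h$ is increasing in both variables and homogeneous,
\[
\sum_{x\in W}h\bigl(i^{k-1},(H+1-i)^{k-1}\bigr)\ge H^k\int_{|y-\frac12|\le\frac\omega2}h\bigl(y^{k-1},(1-y)^{k-1}\bigr)dy\ge H^kI_{k-1}\tanh\frac{k\omega}2 .
\]
For the last step, note that $\frac12\min\le h\le\min$, and that the omitted region carries a fraction $(1-\omega)^k\le e^{-k\omega}$ of $\int_0^1\min(y,1-y)^{k-1}dy$. Lemma \ref{flow} and $A_k=2I_{k-1}A_{k-1}$ now give
\[
\kappa_m\ge\kappa_{m-1}\tanh(\tau/160)\bigl(1+\sqrt s\,e^{-s/4}\bigr)^{-2}.
\]
As $k$ varies, each positive integer occurs at most twice as $\tau$ and at most once as $s$. The product of these factors is therefore bounded below.
\end{proof}

\subsection{Lower bound on the relaxation time}
Let $b$ be a positive decreasing function on $(0,\infty)$, to be chosen in Section \ref{super}. For positive integers $x,y$ set
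\[
v(x,y)=\begin{cases}0&\text{if }x<2y/3,\\ b(y)/(b(x)+b(y))&\text{if }2y/3\le x\le3y/2,\\1&\text{if }x>3y/2.\end{cases}
\]
This is non-decreasing in $x$. In the middle case,
\begin{equation}\label{opt}
v(x,y)^2b(x)+(1-v(x,y))^2b(y)=h\bigl(b(x),b(y)\bigr).
\end{equation}

\subsubsection{Definition of the test function}
Let $U_{x,w}$, $0<x<w\le L$, be independent and uniform on $(0,1)$. Given $\eta\subset\{1,\dots,L-1\}$, we assign a \emph{parent} $P(w)$ to each $w\in\eta\cup\{L\}$, from left to right. A vacancy $x\in\eta$ with $x<w$ \emph{reaches} $w$ if
\[
U_{x,w}\le v\bigl(x-P(x),\,w-x\bigr).
\]
Let $P(w)$ be the largest $x$ that reaches $w$, and $P(w)=0$ if there is none. Define
\[
f(\eta)=\mathbb P\bigl(P(L)\ne0\bigr),\qquad f(\dagger)=1 .
\]
Clearly $f(\emptyset)=0$. Informally, $x$ reaches $w$ if it would remove $w$ before being removed by its own parent. This is a randomized counterpart of the deterministic dynamics of \cite[Section 5.2]{CFM}.

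A \emph{$z$-chain} is a strictly increasing sequence of integer intervals that starts at $[z-1,z]$ and moves one endpoint at each step. For $y<x<w$ we give
\begin{align*}
&\text{the right step }[y,x]\to[y,w]\text{ the weight }v(x-y,w-x),\\
&\text{the left step }[x,w]\to[y,w]\text{ the weight }1-v(x-y,w-x).
\end{align*}
The weight of a chain is the product of the weights of its steps. A chain ending at $[a,a']$ is \emph{open} if all endpoints of its intervals, other than $a$ and $a'$, belong to $\eta$. Let $G_z^{[a,a']}(\eta)$ be the total weight of the open $z$-chains ending at $[a,a']$. It depends only on $\eta\cap(a,a')$, and it vanishes unless $a<z\le a'$.

\begin{lemma}\label{pivot}
For every edge $(\eta,z)$ of $\cN_L$ we have $|f(\eta)-f(\eta^z)|\le G_z^{[0,L]}(\eta)$.
\end{lemma}

\begin{proof}
Call the right step above \emph{realized} if $U_{x,w}\le v(x-y,w-x)$, and the left step realized if $U_{x,w}>v(x-y,w-x)$. In a $z$-chain, right steps have $x\ge z$ and distinct $x$, and left steps have $x<z$ and distinct $x$. Different steps thus use different variables. So a chain is fully realized with probability equal to its weight.

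Call an interval \emph{good} if it ends a fully realized $z$-chain with all endpoints in $\bar\eta$. Then $[z-1,z]$ is good, and
\begin{equation}\label{union}
\mathbb P([0,L]\text{ is good})\le G_z^{[0,L]}(\eta).
\end{equation}
Let $P$ be the parent map of $\eta$. If $z<L$, let $P'$ be that of $\eta\setminus\{z\}$, built from the same variables. We need the following observation.

\smallskip
\noindent$(*)$ \emph{If $[a,w]$ is good and $Q\in\{P,P'\}$ is defined at $w$, then $[a',w]$ is good for some $a'\le\min(a,Q(w))$.}
\smallskip

Indeed, suppose $a>Q(w)$. Then $0<a<z$, so $a$ is a vacancy of the configuration of $Q$. It does not reach $w$ there, by the definition of $Q(w)$. This says that the left step $[a,w]\to[Q(a),w]$ is realized. Iterating proves $(*)$.

If $z=L$ and $P(L)=0$, then $[0,L]$ is good by $(*)$. So \eqref{union} bounds $1-f(\eta)$, as required.

Let $z<L$. Call $w\in\eta\cup\{L\}$ \emph{discordant} if $w=z$ or $P(w)\ne P'(w)$. We show by induction on $w$ that each discordant $w$ is the right endpoint of a good interval. This is clear for $w=z$. Otherwise let $x=Q(w)>0$ be the larger of $P(w)$ and $P'(w)$. Then $x$ reaches $w$ in the configuration of $Q$. In the other configuration $x$ is absent or does not reach $w$. Either way $x$ is discordant. By induction and $(*)$, some $[a,x]$ with $a\le Q(x)$ is good. By monotonicity,
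\[
U_{x,w}\le v(x-Q(x),w-x)\le v(x-a,w-x).
\]
So the right step $[a,x]\to[a,w]$ is realized, which completes the induction.

If exactly one of $P(L)$, $P'(L)$ is zero, then $L$ is discordant, and $(*)$ shows that $[0,L]$ is good. The lemma follows from \eqref{union}.
\end{proof}

\subsubsection{A recursion for the energy}
For a family $X=(X_z(\eta))_z$ put $\|X\|^2=\sum_z\mu(X_z^2)$. Let $g(L)=\|G^{[0,L]}\|^2$, so that $g(1)=1$. Lemma \ref{pivot} and \eqref{var} give
\begin{equation}\label{Cg}
\cC(L)\le p^{1-L}g(L).
\end{equation}

\begin{lemma}\label{grec}
Let $L\ge2$ and $v_x=v(x,L-x)$. Then
\[
\frac{\sqrt{g(L)}}{(1+\sqrt{qL})^{3/2}}\le\Bigl(q\sum_{x\in W_L}\bigl[v_x^2g(x)+(1-v_x)^2g(L-x)\bigr]\Bigr)^{1/2}+2\Bigl(q\sum_{3L/5<x<L}g(x)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\mathbf 1_x=\mathbf 1_{\{x\in\eta\}}$. Splitting chains according to their last step gives $G^{[0,L]}=X+Y+X'+Y'$, where
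\begin{align*}
X&=\sum_{x\in W_L}v_x\mathbf 1_xG^{[0,x]},&X'&=\sum_{3L/5<x<L}\mathbf 1_xG^{[0,x]},\\
Y&=\sum_{x\in W_L}(1-v_x)\mathbf 1_xG^{[x,L]},&Y'&=\sum_{0<x<2L/5}\mathbf 1_xG^{[x,L]}.
\end{align*}
Since $G^{[0,x]}$ depends only on sites to the left of $x$, the vectors $(\mathbf 1_x-q)G^{[0,x]}$ are orthogonal. Hence, for any $c_x\ge0$,
\begin{equation}\label{mart}
\Bigl\|\sum_xc_x\mathbf 1_xG^{[0,x]}\Bigr\|\le\Bigl(q\sum_xc_x^2g(x)\Bigr)^{1/2}+q\sum_xc_x\sqrt{g(x)}\le(1+\sqrt{qL})\Bigl(q\sum_xc_x^2g(x)\Bigr)^{1/2}.
\end{equation}
The same holds with $G^{[x,L]}$ and $g(L-x)$.

It remains to bound $\langle X,Y\rangle$. Suppose $X_zY_z\ne0$. Then $z\le3L/5$, and some open $z$-chain of positive weight ends at $[x,L]$ with $x\ge2L/5$. This chain contains a right step $[a,w]\to[a,L]$, with $a\ge2L/5$ and $w\in\eta$. Positivity of its weight gives $w\ge a+\frac25(L-a)\ge16L/25>3L/5$. So $\eta$ meets $(3L/5,L)$. This event has probability at most $qL$ and is independent of $X$. By Cauchy--Schwarz, $\langle X,Y\rangle\le\sqrt{qL}\,\|X\|\|Y\|$. Therefore $\|X+Y\|^2\le(1+\sqrt{qL})(\|X\|^2+\|Y\|^2)$, and \eqref{mart} concludes the proof.
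\end{proof}

\subsubsection{Choice of $b$}\label{super}
In view of \eqref{opt}, we need $b$ to be a supersolution of \eqref{rec}, up to errors that are summable over dyadic scales. The candidate $\max_mb_m$ has corners where the maximizing index changes. We therefore restrict the logarithmic slopes of the $b_m$ and then round off the maximum.

Fix $\gamma\in(0,1)$. Let $K=4e^{2/\gamma}$, $J=[1/K,K]$ and $\psi(t)=\min\{1,2K\operatorname{dist}(t,J)\}$. Define $\phi\in C^3(\bbR)$ by
\[
\phi(1)=0,\qquad\phi'(1)=1,\qquad\phi''(t)=-\bigl(1-\psi(t)^2\bigr)^2/t^2,
\]
with $\phi''=0$ where $\psi=1$. Thus $\phi$ is concave and equals $\ln$ on $J$. It is affine on each side of $J'=[\frac1{2K},K+\frac1{2K}]$, and $1/(K+1)\le\phi'\le2K$. For $m\ge0$ put
\begin{gather*}
k_m=\max(1,m-j),\qquad s_m=N-k_m,\qquad\lambda_m=2^{j-m},\qquad\ell_m=s_m/\lambda_m,\\
t_m(x)=\frac{2^j-\lambda_mx}{k_m},\qquad
B_m(x)=\Bigl(\frac q2\Bigr)^m\Bigl(\frac{\pi e}2\Bigr)^{k_m}2^{\binom{k_m+1}2}k_m^{-\chi}\exp\bigl(k_m\phi(t_m(x))\bigr).
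\end{gather*}
The function $S_m=-\ln B_m$ satisfies, on all of $\bbR$,
\begin{equation}\label{der}
S_m'=\lambda_m\phi'(t_m)\asymp\lambda_m,\qquad S_m''=-\frac{\lambda_m^2}{k_m}\phi''(t_m)=O\Bigl(\frac{\lambda_m^2}{k_m}\Bigr),\qquad S_m'''=O\Bigl(\frac{\lambda_m^3}{k_m^2}\Bigr).
\end{equation}

\begin{lemma}\label{piece}
Uniformly in $m\ge0$ and $x\in\bbR$,
\begin{equation}\label{double}
B_{m+1}(2x)\asymp2^{-s_m}B_m(x).
\end{equation}
If $m\le j$, then $B_{m+1}(2x)=\frac q2B_m(x)$. If $m>j$, then
\begin{equation}\label{Psi}
\ln\frac{B_{m+1}(2x)}{B_m(x)}\ge\Psi_m(x)-\frac C{k_m^2},\qquad\Psi_m:=\ln\frac{q\pi}{2S_m'}-\frac{\pi^2}8\frac{S_m''}{(S_m')^2}.
\end{equation}
\end{lemma}

\begin{proof}
The case $m\le j$ is immediate. Let $m>j$, $k=k_m$ and $t=t_m(x)$. Then $t_{m+1}(2x)=t-t/(k+1)$. Taylor's formula gives, with all functions evaluated at $t$,
\[
\ln\frac{B_{m+1}(2x)}{B_m(x)}=\ln\frac{q\pi2^k}2+1+\phi-t\phi'+\frac{t^2\phi''/2-\chi}k+O(k^{-2}).
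\]
The error is uniform, and $\phi-t\phi'$ and $t^2\phi''$ are bounded, because $\phi$ is affine outside $J'$. This proves \eqref{double}. Subtracting $\Psi_m(x)$ leaves $\Delta+(\Xi-\chi)/k+O(k^{-2})$, where
\[
\Delta=1+\phi-t\phi'+\ln\phi',\qquad\Xi=\phi''\Bigl(\frac{t^2}2-\frac{\pi^2}{8(\phi')^2}\Bigr).
\]
On $J$ we have $\Delta=0$ and $\Xi=\chi$. On $J'$ we have $(\phi'-1/t)'\asymp\psi^2$. So there $|\phi'-1/t|\asymp\psi^3$, and $\phi'-1/t$ is positive to the right of $J$ and negative to its left. Since $\Delta'=-t\phi''(\phi'-1/t)/\phi'$, it follows that $\Delta\ge c\psi^4$. Also $|\Xi-\chi|\le C\psi^2$. Both bounds extend to $\bbR$, as $\Delta$ and $\Xi$ are constant on each side of $J'$. Finally $c\psi^4-C\psi^2/k\ge-C'/k^2$.
\end{proof}

Let $M=N+j-s_*$, where $s_*\ge25$ is a large integer constant. We have $\ell_0<1$, and for $i<M$
\begin{equation}\label{ell}
3/2\le\ell_{i+1}/\ell_i\le2,\qquad q\ell_{i+1}\le4s_i2^{-s_i}.
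\end{equation}
By \eqref{der} we have $\ln(B_i(x/2)/B_i(x))\asymp s_ix/\ell_i$ for $x>0$. Combine this with \eqref{double}. We can then fix $s_*$ and a constant $C_0$ such that, for $i<M$,
\begin{equation}\label{neigh}
\frac{B_{i+1}(x)}{B_i(x)}\le e^{-s_i/2}\ \text{ if }0<x\le\ell_i/C_0,\qquad
\frac{B_{i+1}(x)}{B_i(x)}\ge e^{s_i}\ \text{ if }x\ge C_0\ell_i .
\end{equation}
Fix an integer $D$ with $(3/2)^D\ge4C_0$. For a small constant $\epsilon>0$, chosen in the next lemma, define
\[
b=\Bigl(\sum_{i=0}^MB_i^\epsilon\Bigr)^{1/\epsilon}.
\]
This function is positive and decreasing, and $b(1)\ge B_0(1)\ge c$.

Given $m<M-D$, let $\cI=\{i\ge0:|i-m|\le D\}$ and $\tilde b=(\sum_{i\in\cI}B_i^\epsilon)^{1/\epsilon}$. By \eqref{neigh}, for $\ell_m/3\le x\le4\ell_m$ the maximum of $B_i(x)$ over $i\le M$ is attained in $\cI$. Summing geometric series on both sides of $\cI$ gives
\begin{equation}\label{local}
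\tilde b(x)\le b(x)\le(1+Ce^{-cs_m})\,\tilde b(x),\qquad\ell_m/3\le x\le4\ell_m .
\end{equation}
Moreover, by \eqref{der} and \eqref{double}, for all $x$
\begin{equation}\label{slope}
-(\ln\tilde b)'(x)\asymp\lambda_m,\qquad b(2x)\ge\Bigl(\sum_{i\in\cI}B_{i+1}(2x)^\epsilon\Bigr)^{1/\epsilon}\ge c\,q2^{k_m}\tilde b(x).
\end{equation}

\begin{lemma}\label{supersol}
There is a constant $\epsilon>0$ with the following property. Let $m<M-D$, let $L\ge2$ be an integer in $(\ell_m,\ell_{m+1}]$, and put $\delta_m=e^{-cs_m}+(1+|m-j|)^{-2}$. Then
\begin{align}
q\sum_{3L/5<w<L}b(w)&\le Ce^{-cs_m}\,b(L),\label{tail}\\
q\sum_{w\in W_L}h\bigl(b(w),b(L-w)\bigr)&\le(1+C\delta_m)\,b(L).\label{bulk}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{local} we may replace $b$ by $\tilde b$ on both left sides. Put $x=L/2$, $k=k_m$ and $\lambda=\lambda_m$. By \eqref{slope}, the left side of \eqref{tail} is at most $Cq(1+1/\lambda)e^{-c\lambda L}\tilde b(x)$. Since $\lambda L\ge s_m$ and $1+1/\lambda\le2^{k+1}$, the second part of \eqref{slope} gives \eqref{tail}.

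For \eqref{bulk} let $\Sigma=\sum_{w\in W_L}h(\tilde b(w),\tilde b(L-w))/\tilde b(x)$. The term $w=x$, if present, equals $1/2$. Every other term is at most $e^{-c\lambda|w-x|}$.

\emph{Case $m\le j-D$.} Here $\Sigma\le\frac12+Ce^{-c\lambda}$, and $b(L)\ge\frac q2\tilde b(x)$ by Lemma \ref{piece}. As $\lambda=2^{j-m}$, \eqref{bulk} follows.

\emph{Case $|m-j|\le D$.} Here $\Sigma\le C$, $b(L)\ge cq\tilde b(x)$ and $\delta_m\ge c$. So \eqref{bulk} holds.

\emph{Case $m>j+D$.} Now $\lambda=2^{-k}$, and $k_i\asymp k$, $\lambda_i\asymp\lambda$ for $i\in\cI$. The constants in the following computation do not depend on $\epsilon$. Let $\langle\cdot\rangle$ be the average over $i\in\cI$ with weights proportional to $B_i(x)^\epsilon$. Put
\begin{gather*}
\sigma=\langle S_i'(x)\rangle,\qquad\sigma'=\langle S_i''(x)\rangle,\qquad V=\lambda^{-2}\bigl\langle(S_i'(x)-\sigma)^2\bigr\rangle,\\
\bar S(y)=\langle S_i(x+y)-S_i(x)\rangle,\qquad\tilde S(y)=\ln\bigl(\tilde b(x)/\tilde b(x+y)\bigr).
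\end{gather*}
Write $u=\lambda|y|$. The numbers $\xi_i=S_i(x+y)-S_i(x)-\bar S(y)$ have mean zero. By \eqref{der}, $|\xi_i|\le Cu$ and $\langle\xi_i^2\rangle\le C(Vu^2+u^4/k^2)$. Hence
\begin{equation}\label{soft}
0\le\bar S(y)-\tilde S(y)=\epsilon^{-1}\ln\langle e^{-\epsilon\xi_i}\rangle\le C\epsilon\,(Vu^2+u^4/k^2)\,e^{C\epsilon u}.
\end{equation}

Let $\Phi(\alpha,\beta)=1/(e^\alpha+e^\beta)$, so that $\Sigma\le\sum_{y\in\bbZ-x}\Phi(\tilde S(y),\tilde S(-y))$. The first and second derivatives of $\Phi$ are $O(e^{-\alpha})$, and $\partial_\alpha\Phi+\partial_\beta\Phi=-\Phi$. For $y\ge0$, each of $\tilde S(y)$, $\bar S(y)$ and $\sigma y$ is at least $cu$. Furthermore $\bar S(\pm y)\mp\sigma y$ is $O(u^2/k)$ and equals $\sigma'y^2/2+O(u^3/k^2)$. Expanding $\Phi$ at $(\sigma y,-\sigma y)$ gives
\[
\Phi\bigl(\bar S(y),\bar S(-y)\bigr)=\frac{1-\sigma'y^2/2}{2\cosh\sigma y}+O\bigl(e^{-cu}(u^3+u^4)/k^2\bigr).
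\]
Replacing $\bar S$ by $\tilde S$ adds at most $Ce^{-cu}$ times the right side of \eqref{soft}. For small $\epsilon$ the integral of this error over $y$ is $O((\epsilon V+k^{-2})/\lambda)$.

The even function $\Phi(\tilde S(y),\tilde S(-y))$ has derivative $O(\lambda e^{-cu})$, and so has bounded total variation. Its sum over $\bbZ-x$ therefore differs from its integral by $O(1)$. Since $\sigma\asymp\lambda=O(k^{-2})$, formulas \eqref{sech} yield
\[
\Sigma\le\frac\pi{2\sigma}\Bigl(1-\frac{\pi^2}8\frac{\sigma'}{\sigma^2}+C\epsilon V+\frac C{k^2}\Bigr).
\]
Strict concavity of the logarithm and Cauchy--Schwarz give, respectively,
\[
\ln\sigma\ge\langle\ln S_i'(x)\rangle+cV,\qquad
\Bigl|\frac{\sigma'}{\sigma^2}-\Bigl\langle\frac{S_i''(x)}{S_i'(x)^2}\Bigr\rangle\Bigr|\le\frac{C\sqrt V}k .
\]
Consequently
\[
\ln(q\Sigma)\le\langle\Psi_i(x)\rangle-(c-C\epsilon)V+C\sqrt V/k+C/k^2 .
\]
We now fix $\epsilon$ so small that also $C\epsilon\le c/2$. Then $\ln(q\Sigma)\le\langle\Psi_i(x)\rangle+C/k^2$. On the other hand, by Jensen's inequality and \eqref{Psi},
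\[
\ln\frac{b(L)}{\tilde b(x)}\ge\frac1\epsilon\ln\Bigl\langle\Bigl(\frac{B_{i+1}(2x)}{B_i(x)}\Bigr)^{\epsilon}\Bigr\rangle\ge\langle\Psi_i(x)\rangle-\frac C{k^2}.
\]
These two bounds prove \eqref{bulk}.
\end{proof}

\subsubsection{The bound on the capacity}

\begin{proposition}\label{lower}
There is an integer $L_*\le1/q$ with $L_*\asymp1/q$ such that the following holds. For every $L\in[q^{-\gamma},L_*]$ there is $i\le M$ with $\ell_i\asymp L$, $1-L/2^i\ge c$ and
\[
\cC(L)\asymp b(L)\asymp b_i(L)\asymp1/\cT_i(L).
\]
\end{proposition}

\begin{proof}
Let $\rho(y)$ be the maximum of $\sqrt{g(x)/b(x)}$ over the integers $1\le x\le y$. For $m,L$ as in Lemma \ref{supersol}, that lemma, Lemma \ref{grec}, \eqref{opt} and \eqref{ell} give
\[
\sqrt{g(L)/b(L)}\le(1+C\delta_m)\,\rho(3L/5)+Ce^{-cs_m}\rho(L),
\]
after decreasing the constant $c$ in $\delta_m$. Fix $m_*\le M-D$, with $M-m_*$ constant, such that the last coefficient is at most $1/2$ for $m<m_*$. Put $L_*=\ell_{m_*}$.

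Let $y\le L_*$. If $\rho(y)$ is attained at an integer $L\ge2$ in $(\ell_m,\ell_{m+1}]$, we obtain $\rho(y)\le(1+C\delta_m)\rho(3L/5)$. Iterate this from $y=L_*$ until the maximum is attained at $1$. By \eqref{ell} each $m$ occurs at most twice. Since $\sum_m\delta_m\le C$, we get $\rho(L_*)\le C\rho(1)\le C$. By \eqref{Cg},
\begin{equation}\label{Cb}
\cC(L)\le Cb(L),\qquad L\le L_* .
\end{equation}

Now let $q^{-\gamma}\le L\le L_*$, and let $i$ maximize $B_i(L)$ over $i\le M$. By \eqref{local} and the sentence before it, $i<M$, $\ell_i\asymp L$ and $b(L)\asymp B_i(L)$. In particular $k:=k_i\ge\gamma N/2$.

We claim that $t:=t_i(L)$ lies in $J$. First, $t\le2^j/k\le4/\gamma\le K$. Suppose that $t<1/K$. As $k\le2^j$, this forces $L\ge2^{i-1}$, and so $t_i(L/2)\ge t+1/4$. By concavity,
\[
\phi(t+\tfrac14)-\phi(t)\ge\phi(\tfrac1K+\tfrac14)-\phi(\tfrac1K)=\ln(1+K/4)\ge2/\gamma .
\]
Then \eqref{double} gives $B_{i+1}(L)\ge c2^{-N}B_i(L/2)\ge c(e/2)^NB_i(L)$. This contradicts maximality, and the claim follows.

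Hence $1-L/2^i=tk/2^j\ge c$, and $e^{k\phi(t)}=t^k$ with $t=(2^i-L)/(k2^k)$. Lemma \ref{Ak} and Stirling's formula give $B_i(L)\asymp b_i(L)$. Now \eqref{Cb} and Proposition \ref{upper} show that $\cC(L)\asymp b(L)\asymp b_i(L)$. Lemma \ref{explicit}(i) completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}
Let $\cT(L)$ be the minimum in \eqref{main}, attained at $m$, and let $m_0=N+j-25$. If $m\le m_0$, then Lemma \ref{cap}, Proposition \ref{upper} and Lemma \ref{explicit}(i),(ii) give $\Tr(L)\le C\cT(L)$. If $m>m_0$, we use $m_0$ instead, because $\cT_m(L)\asymp\cT_\infty\asymp\cT_{m_0}(L)$. Thus
\begin{equation}\label{up}
\Tr(L)\le C\cT(L)\le C'\cT_\infty,\qquad q^{-\gamma}\le L\le1/q .
\end{equation}
For $L\le L_*$, Proposition \ref{lower} gives $\Tr(L)\ge c\cT(L)$.

Next fix $d>0$ and apply that proposition at the length $\min(d/q,L_*)$. There $\ell_i\asymp1/q$, so $i=N+j-O(1)$. By Lemma \ref{explicit}(iii) and monotonicity,
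\begin{equation}\label{down}
\Tr(L)\ge c\cT_\infty,\qquad L\ge d/q .
\end{equation}
With \eqref{up} this covers $L_*\le L\le1/q$. Theorem \ref{finite} follows, using Proposition \ref{known}(i) for the other two time scales.

For Theorem \ref{infinite} it remains to show $\sup_L\Tr(L)\le C\Tr(1/q)$. We use the bisection argument of \cite{CMRT}. Let $L>1/q$ and $s=\lfloor\sqrt{qL}\rfloor$. Choose $s$ disjoint intervals $(a,a']$ with $L/3\le a<a'\le2L/3$, each of length $\lfloor L/(4s)\rfloor\ge L/(5s)$. Averaging Proposition \ref{known}(iii) over them gives
\[
\Tr(L)\le\frac{1+1/s}{1-e^{-s/10}}\,\Tr(2L/3)\le\Bigl(1+\frac C{\sqrt{qL}}\Bigr)\Tr(2L/3).
\]
Iterate until the length is at most $1/q$. The product of the factors is bounded. Together with \eqref{up}, \eqref{down} and Proposition \ref{known}(ii), this proves Theorem \ref{infinite}.\qed

\section{Time scale separation and dynamic heterogeneity: proofs}

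\subsection{Proof of Theorem \ref{sep}}
(i) If $2L>L_*$, then $c\le qL\le1/2$ and both claims follow from Theorem \ref{infinite}. Otherwise let $L\in(\ell_m,\ell_{m+1}]$. Then $qL\asymp s_m2^{-s_m}$, so
\[
\lambda_mL\asymp s_m\asymp\ln\frac1{qL},\qquad2^{s_m}\asymp\frac1{qL}\ln\frac1{qL}.
\]
On $[L,2L]$ we have $\Tr\asymp1/b\asymp1/\tilde b$, by Proposition \ref{lower} and \eqref{local}. Integrating the first relation in \eqref{slope} from $L$ to $L'$ proves the first claim.

The second relation in \eqref{slope} gives $b(2L)\ge c2^{-s_m}b(L)$. Conversely, by \eqref{local} and \eqref{double}, some $i\in\cI$ satisfies
\[
b(2L)\le CB_i(2L)\le C2^{-s_m}B_{i-1}(L)\le C2^{-s_m}b(L).
\]
This proves the second claim.

(ii) We apply the previous results with $\gamma/2$ in place of $\gamma$. The bound $q^{-c}$ follows from (i) and monotonicity.

For $L=d/q^\gamma$, the index $i$ of Proposition \ref{lower} has $s_i\asymp N\asymp2^j$, so $2^i\asymp\ell_i\asymp L$. Thus, up to a bounded factor, the minimum in \eqref{main} can be restricted to $c\le m-\log_2L\le C$. For suitable $c,C$ this range also contains the minimizer in $F_\gamma(\log_2L)$. In it $m=\gamma n_*+O(1)$, and increasing $m$ by one changes $\log_2\bigl(m!\,q^{-m}2^{-\binom m2}\bigr)$ by $(1-\gamma)n_*+O(\ln n_*)$. Hence
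\[
\log_2\cT_m(L)=R+n_*\bigl[(1-\gamma)m-\gamma\log_2(1-L/2^m)\bigr]+O(\ln n_*),
\]
where $R$ depends only on $q$ and $\gamma$. So $\log_2\Tr(L)=R+n_*F_\gamma(\log_2L)+O(\ln n_*)$. The same holds for $L'$, and we subtract.\qed

\subsection{Proof of Theorem \ref{het}}
(i) We insert Theorem \ref{sep} into the argument of \cite[Section 6.3]{CFM}. The times at which a site is reset are independent of the outcomes of its resets. So, outside an event of probability at most $qL$, every vacancy present at time $t$ has been present throughout $[0,t]$.

Let $0<z'-z\le(1-\delta)\ell$. Given that $z$ stays vacant, the sites in $(z,z']$ form an East chain. By \cite[Proposition 3.2 and its proof]{CFM}, from any starting configuration $z'$ then stays vacant up to time $t$ with probability at most $C\exp(-ct/T_{\rm hit}(z'-z))$. By Proposition \ref{known}(i) and Theorem \ref{sep}(ii), this is at most $C\exp(-q^{-c})$. A union bound over at most $L^2$ pairs concludes.

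(ii) Let $\ell'=\lfloor(1+\delta)\ell\rfloor$ and $I=(x-\ell',x]$. Condition on the trajectory to the left of $I$. At each time $s$, the process in $I$ evolves with the East generator, with the first site of $I$ either free or frozen. Both generators are reversible for $\mu$, with Dirichlet form $\cD_s\le\cD$, where $\cD$ refers to the East chain of length $\ell'$.

Let $u_s$ be the density of the law in $I$ with respect to $\mu$. Then $\mu(u_0^2)=1/(qp^{\ell'-1})$. Let $f\ge0$ be the minimizer in \eqref{var} for $\cN_{\ell'}$, viewed as a function on configurations in $I$. It vanishes at the initial configuration and equals $1$ when $x$ is occupied. Also $\cD(f)=qp^{\ell'}\cC(\ell')$. For almost every $s$,
\[
\frac d{ds}\mu(u_sf)=-\cD_s(u_s,f),\qquad\frac d{ds}\mu(u_s^2)=-2\cD_s(u_s).
\]
By Cauchy--Schwarz, the probability that $x$ is occupied at time $t$ is at most
\[
\mu(u_tf)\le\Bigl(t\,\cD(f)\int_0^t\cD_s(u_s)\,ds\Bigr)^{1/2}\le\sqrt{t\,\cC(\ell')}\le C\sqrt{\Tr(\ell)/\Tr(\ell')}.
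\]
This is at most $q^c$ by Theorem \ref{sep}(ii).\qed

\end{document}
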